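\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem,geometry}
\setenumerate{label=\textnormal{(\arabic*)}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\en}{en}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{The generalized Dixmier conjecture and a descent for possible counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be the endomorphism ring of a nonzero right ideal of the first Weyl algebra $A_1$ in characteristic zero. We prove that two elements $P,Q\in D$ with $[Q,P]=1$ generate $D$ whenever the greatest common divisor of their total degrees is less than $40$. The best known bound was $16$. The main tool is a descent theorem, which under suitable conditions produces from a counterexample another one of smaller degree.
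\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a field of characteristic zero and let $A_1$ be the Weyl algebra, with generators $X,Y$ and relation $[Y,X]=1$. The Dixmier conjecture (DC), which goes back to~\cite{D}, asserts that any $P,Q\in A_1$ with $[Q,P]=1$ generate $A_1$. The \emph{generalized Dixmier conjecture} (DC$'$) asserts the same for every domain Morita equivalent to $A_1$. These domains are the endomorphism rings of the nonzero right ideals of $A_1$. Kanel-Belov and Fedorov~\cite{KF} show that DC$'$ is equivalent to a conjecture of Berest, Eshmatov and Eshmatov, and to the statement that every endomorphism of the ring of $2\times2$ matrices over $A_1$ is invertible. They also show that it follows from the plane Jacobian conjecture.

Each of these domains lies in the skew field of fractions of $A_1$, so its elements have a total degree. Put
$$
B:=\inf\{\gcd(\deg P,\deg Q):(P,Q)\text{ is a counterexample to DC}\},
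$$
and define $B'$ in the same way for DC$'$, with $\inf\emptyset=\infty$. Clearly $B\ge B'$. Guccione, Guccione and Valqui~\cite{GGV1} proved that $B\ge16$. For counterexamples to the plane Jacobian conjecture the bound $16$ is due to Heitmann~\cite{H}. In~\cite{GGV2} it is shown that the corresponding minimum is $16$ or exceeds $20$, and it is pointed out that the proof adapts to DC. The families with greatest common divisor up to $35$ that survive the Newton polygon methods are listed in~\cite{GGHV}. Through reduction modulo primes \cite{T,BK,KF} these restrictions also apply to DC$'$, but they leave the value $16$ open. We will prove that
$$
B\ge B'\ge 40 .
$$

We prove neither DC nor DC$'$. A preprint of Zheglov~\cite{Z} claims a proof of DC. We have not verified it and we do not use it. If it is correct then $B=\infty$, but it makes no claim about DC$'$, which is treated as open in~\cite{KF}.

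The new ingredient is Theorem~\ref{descent}. Suppose that $P$ and $Q$, acting on polynomials in $X$, have leading parts $X^p$ and a multiple of $X^q$. Under one further condition we construct a new pair whose \emph{total} degrees are $p$ and $q$. The new pair need not lie in $A_1$ even if the old one does, so it is natural to work with DC$'$ from the start.

The construction uses the Baker function of a point of Sato's Grassmannian~\cite{SW}. The relation of such points with the equation $[Q,P]=1$ is due to Schwarz~\cite{S}, and Schur--Sato theory is also the setting of~\cite{Z}. The passage between ideals and spaces of polynomials comes from~\cite{CH}. We show that the coefficients of the Baker function are integral and meromorphic on $\mathbb C$, hence rational. Meromorphy is an instance of the Painlev\'e property (compare~\cite{M}), and this way of proving rationality goes back to Borel and Dwork~\cite{Bo,Dw}; see~\cite{Bost} for its use with foliations. To our knowledge the integrality statement and the resulting descent are new.

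Section~1 fixes the notation. Section~2 contains the facts on Newton polygons that we need. Their methods come from~\cite{J,GGV1,GGV2}, and we include proofs because our operators do not have polynomial coefficients. Integrality is proved in Section~3, meromorphy in Section~4 and the descent theorem in Section~5. In Section~6 we obtain three restrictions on a minimal counterexample of any size, and in Section~7 we check that they cannot be met below $40$.

\section{Preliminaries}

In this section we extend the usual leading forms to the rings that appear later. Extending scalars, we may assume that $K$ is algebraically closed, and we do so unless we say otherwise. The symbol $\doteq$ means equality up to a factor in $K^\times$.

Let $\cF$ be the skew field of fractions of $A_1$. A \emph{direction} is a pair $w=(\rho,\sigma)$ of coprime integers with $\rho+\sigma>0$. Giving $X$ and $Y$ the weights $\rho$ and $\sigma$ we get a degree $v_w$ and a leading form $\ell_w\in K[x,y]$ on $A_1$. Both extend multiplicatively to $\cF$, and $\deg=v_{1,1}$. Put $\{f,g\}:=f_yg_x-f_xg_y$. Then
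\begin{equation}\label{bracket}
v_w([S,T])\le v_w(S)+v_w(T)-(\rho+\sigma),
\end{equation}
with equality if and only if $\{\ell_wS,\ell_wT\}\ne0$, in which case this bracket is $\ell_w([S,T])$. We say that two forms \emph{commute} if their bracket is zero.

For $\rho>0$ the same holds in $\cA^{(l)}:=K((X^{-1/l}))[Y]$ and in its skew field of fractions. The leading forms of elements of $\cA^{(l)}$ lie in $L^{(l)}:=K[x^{\pm1/l},y]$. We order the directions with $\rho>0$ by the value of $\sigma/\rho$, and we regard $(1,-1)$ as a lower bound for them. The exponents in $\ell_wT$ with least and greatest second coordinate are denoted by $\st_wT$ and $\en_wT$. If they differ, $w$ is an \emph{edge} of $T$. There are finitely many edges, and $\st_wT=\en_{w'}T$ if $w'<w$ and no edge lies strictly between them.

Given $w$ with $\rho>0$, put $z:=x^{-\sigma/\rho}y$ and $\eta:=(\rho+\sigma)/\rho$. A homogeneous form can be written as $x^\alpha f(z)$, and
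\begin{equation}\label{poisson}
\{x^\alpha f(z),x^\beta g(z)\}=x^{\alpha+\beta-\eta}(\beta f'g-\alpha fg').
\end{equation}
We write $\ell_wT=x^{v_w(T)/\rho}f_T(z)$; note that $0$ may be a root of $f_T$. By~\eqref{poisson}, two commuting forms in $L^{(l)}$ whose degrees are positive and in the ratio $m:n$, with $m,n$ coprime, are proportional to $R^m$ and $R^n$ for some $R\in L^{(l)}$. This last fact does not depend on the sign of $\rho+\sigma$.

For a nonzero right ideal $I$ of $A_1$ let $D(I):=\{T\in\cF:TI\subseteq I\}$, its endomorphism ring. A \emph{pair} consists of elements $P,Q$ of some $D(I)$ with $[Q,P]=1$. Automorphisms of $A_1$ act on pairs.

\begin{lemma}\label{ideal}
The leading forms of the elements of $D(I)$ belong to $K[x,y]$. There is $T\in\cF^\times$ such that $TI$ is a right ideal that contains a monic polynomial $h\in K[X]$.
\end{lemma}

\begin{proof}
The forms $\ell_w(I)$ span a nonzero ideal of $K[x,y]$ that is stable under multiplication by $\ell_wS$ for $S\in D(I)$. So $\ell_wS$ is integral over $K[x,y]$, and hence it is a polynomial. The second assertion is well known. The right ideal $I\cdot K(X)[Y]$ is principal, with generator $T_0$, say. Since $I$ is finitely generated, $h_0T_0^{-1}I\subseteq A_1$ for some nonzero $h_0\in K[X]$. This ideal generates the unit ideal of $K(X)[Y]$, so it meets $K[X]\setminus\{0\}$.
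\end{proof}

Replacing $I$ by $TI$ conjugates $D(I)$ and changes no leading form. So \emph{we always assume that $h\in I$}. Then $D(I)\subseteq A_1h^{-1}\subseteq K(X)[Y]\subseteq\cA^{(1)}$.

\begin{lemma}\label{quadrant}
Let $(P,Q)$ be a pair and let $m,n>1$ be coprime. If $\ell_wP\doteq R^m$ and $\ell_wQ\doteq R^n$, with $R$ a nonconstant polynomial, for one direction with $\rho,\sigma>0$, then the same is true for all such directions.
\end{lemma}

\begin{proof}
It suffices to pass to the nearest direction $w=(\rho,\sigma)$, on either side, that is an edge of $P$ or $Q$ and has $\rho,\sigma>0$. There $v_w(P)=mv_w(A)$ and $v_w(Q)=nv_w(A)$ for some nonzero $A\in\mathbb N_0^2$. Suppose that the leading forms do not commute and that, say, $\rho\ge\sigma$. Then $(m+n)v_w(A)=\rho+\sigma$ and $v_w(A)\ge\sigma$, so $v_w(P)$ and $v_w(Q)$ are less than $\rho$. Thus both forms lie in $K[y]$, and they do commute.
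\end{proof}

\section{Edges and corners}

We first establish the existence of Joseph's element $F$ in our setting. Then we use it to exclude small corners.

\begin{theorem}[Compare with \cite{J} and {\cite[Section~4]{GGV1}}]\label{F}
Let $P,Q\in\cA^{(l)}$ with $[Q,P]=1$, and let $w$ be a direction with $\rho>0$ and $v_w(P)>0$. Put $\kappa_P:=v_w(P)/(\rho+\sigma)$. There is $F=x^\eta f(z)\in L^{(l)}$ such that $\{F,\ell_wP\}=\ell_wP$ and
\begin{enumerate}
\item $F$ lies in the field generated by the leading forms of the elements of $K\langle P,Q\rangle$;
\item every root of $f_P$ is a simple root of $f$, and no root of $f_P$ has multiplicity $\kappa_P$;
\item if $f_P$ has two distinct roots, then $\en_wP=\kappa_P\en_wF$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\ell_wH$ commutes with $\ell_wP$ for all $H\in K\langle P,Q\rangle$. The same then holds in the skew field generated by $P$ and $Q$. By~\eqref{poisson}, elements of this skew field with equal degrees have proportional leading forms. If $T$ is an element of least positive degree, it follows that $P$ and $Q$ can be approximated by Laurent polynomials in $T$ with errors of arbitrarily low degree. This contradicts $[Q,P]=1$.

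So there is $H\in K\langle P,Q\rangle$ with $\ell_w([H,P])=\{\ell_wH,\ell_wP\}\neq0$. Commutation with $P$ is locally nilpotent on $K\langle P,Q\rangle$, so after replacing $H$ by an iterated commutator we may assume that $\ell_w([H,P])$ commutes with $\ell_wP$. Then $F:=\ell_w(H)\ell_w(P)/\ell_w([H,P])$ satisfies (1) and $\{F,\ell_wP\}=\ell_wP$. The latter reads
$$
\eta\,(\kappa_Pf'f_P-ff_P')=f_P .
$$
If $f$ and $f_P$ have orders $j$ and $k\ge0$ at a point, the left side has order at least $j+k-1$, with equality if and only if $\kappa_Pj\ne k$. Hence $j\ge0$, and $k>0$ forces $j=1$ and $k\neq\kappa_P$. So $f$ is a polynomial and (2) holds. In case (3) we have $\deg f\ge2$, and comparing top terms gives $\deg f_P=\kappa_P\deg f$.
\end{proof}

\begin{definition}
Fix coprime $m,n>1$. A \emph{corner} consists of $P,Q\in\cA^{(l)}$ with $[Q,P]=1$, a direction $w_0$ with positive first entry, and a point $A=(a,b)\in\frac1l\mathbb Z\times\mathbb N$ with $a<b$, such that $\st_{w_0}P=mA$ and $\st_{w_0}Q=nA$. Its \emph{type} is $(b,e)$, where $e:=l(b-a)\in\mathbb N$.
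\end{definition}

Given a corner, $P$ or $Q$ has an edge less than $w_0$. Otherwise $P$ and $Q$, and hence $[Q,P]$, would have negative $(1,-1)$-degree. We call the greatest such edge $w$ the \emph{next edge}. By~\eqref{bracket}, $v_w(A)>0$.

\begin{lemma}\label{next}
If $e\le b$, then $\ell_wP\doteq R^m$ and $\ell_wQ\doteq R^n$, where $R\in L^{(l)}$ is not a monomial and $\en_wR=A$.
\end{lemma}

\begin{proof}
We must show that the leading forms commute. If they do not, their bracket is $1$ and $(m+n)(b\eta-e/l)=\eta$. By~\eqref{poisson}, $f_P$ and $f_Q$ do not both vanish at $0$; say $f_P(0)\neq0$. Then $v_w(P)/\rho=m\eta/(m+n)$ is a positive element of $\frac1l\mathbb Z$, and so
$$
e=l\eta\Bigl(b-\frac1{m+n}\Bigr)\ge\frac{m+n}{m}\Bigl(b-\frac1{m+n}\Bigr)=b+\frac{nb-1}{m}>b .\qedhere
$$
\end{proof}

We keep the following notation in the situation of Lemma~\ref{next}. Write $l\eta=\Delta/G$ in lowest terms and put $\kappa:=v_w(R)/(\rho+\sigma)$. Then
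$$
R=x^{\kappa\eta}r(z),\qquad r=z^s\bar r(z^G),\qquad \bar r(0)\ne0,\qquad N:=\deg\bar r\ge1 .
$$
Thus $b=s+GN$ and $e=\Delta(b-\kappa)/G$. By Theorem~\ref{F}, no root of $r$ has multiplicity $\kappa$. A root is \emph{major} if its multiplicity exceeds $\kappa$.

A major root $\lambda\neq0$ of multiplicity $\gamma$ gives a new corner. The automorphism $Y\mapsto Y+\lambda X^{\sigma/\rho}$ of $\cA^{(lG)}$ replaces $r(z)$ by $r(z+\lambda)$, so that the new starting point $(a',\gamma)$ of $R$ satisfies $\gamma-a'=\eta(\gamma-\kappa)$. As in~\cite{GGV1}, we call this \emph{cutting} the edge. If $0$ is a major root, then $\st_wR$ is already a corner in $\cA^{(l)}$. The types obtained are
\begin{equation}\label{types}
\bigl(\gamma,\ \Delta(\gamma-\kappa)\bigr)\quad\text{if }\lambda\ne0,\qquad\qquad \bigl(s,\ \Delta(s-\kappa)/G\bigr)\quad\text{if }\lambda=0 .
\end{equation}

A major root always exists. If $r$ has only one root, then $G=1$ and its multiplicity is $b>\kappa$. Suppose that $r$ has two distinct roots, which is automatic if $G>1$. The exponents of $z$ in $f$ are congruent to $1$ modulo $G$, so $\deg f=1+Gg$ with $g\ge1$, and Theorem~\ref{F}(3) gives
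\begin{equation}\label{be}
b=\kappa(1+Gg),\qquad e=\Delta g\kappa .
\end{equation}
As $r$ has at most $1+Gg$ roots, none of multiplicity $\kappa$, one of them is major.

\begin{proposition}\label{small}
There is no corner with $e\le b\le11$.
\end{proposition}

\begin{proof}
Take such a corner with $b$ minimal. If $r$ has only one root, cutting preserves $l$ and $A$, and at the next edge the positive integer $l\eta$ is smaller (if $G$ is still $1$). So we may assume that $r$ has two distinct roots. By minimality, each major root gives a type $(\gamma,e')$ with $e'>\gamma$. By~\eqref{be}, $\Delta g\le 1+Gg$.

Suppose that $g=1$, so that $\Delta\le G+1$ and $b=(G+1)\kappa$. For a nonzero root, $G\gamma\le b$ gives $(G+1)(\gamma-\kappa)\le\gamma$. For the root $0$, $s\le b$ gives $(G+1)(s-\kappa)\le Gs$. In both cases $e'\le\gamma$, a contradiction.

Hence $g\ge2$ and $\Delta\le G$. By~\eqref{types}, $0$ is not major and $\Delta\ge2$. So $s<\kappa$ and $G>\Delta\ge2$. The number $\epsilon:=\Delta(\kappa-s)/G=l\,v_{1,-1}(\st_wR)$ is a positive integer. Therefore $\Delta\kappa\ge G$ and
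$$
\Delta N=g\Delta\kappa+\epsilon\ge2G+1 .
$$
Thus $N\ge3$. Now $GN\le11$ forces $G=N=3$ and $\Delta=2$, which violates the last inequality.
\end{proof}

\section{The flow associated with a monic pair}

In this section we attach a Baker function to certain pairs, and we prove that its coefficients are essentially integral.

Put $\theta:=XY$. Let $\cE$ be the ring of series $\sum_{j\le j_1}X^ja_j(\theta)$ with $a_j\in K[\theta]$, where $\theta X=X(\theta+1)$. It contains $\cA^{(1)}$. The \emph{order} of a series is the greatest $j$ with $a_j\ne0$, that is, its $(1,-1)$-degree. The ring $\cE$ acts on $\cH:=K((X^{-1}))$, with $Y=d/dX$.

A pair is \emph{monic of orders $(p,q)$}, where $p,q\ge1$, if $P=X^p+\cdots$ and $Q=\mu X^q+\cdots$ with $\mu\in K^\times$, the dots being terms of lower order.

\begin{lemma}\label{times}
For a monic pair there is a unique $\Lambda=X+\cdots\in\cE$ with $\Lambda^p=P$. Moreover
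\begin{equation}\label{Q}
Q=\sum_{k=0}^{p+q}t_k\Lambda^{k-p}+\frac1p\Lambda^{1-p}M,
\end{equation}
where $t_k\in K$, $t_{p+q}\neq0$, $[M,\Lambda]=1$ and $M-Y$ has order at most $-2$.
\end{lemma}

\begin{proof}
The map $a(\theta)\mapsto\sum_{i=0}^{p-1}a(\theta+i)$ is bijective on $K[\theta]$. So $\Lambda$ is determined term by term, and $T\mapsto\sum_i\Lambda^iT\Lambda^{p-1-i}$ is injective on $\cE$. This map sends both $[Q,\Lambda]$ and $\frac1p\Lambda^{1-p}$ to $1$. Hence $M_0:=p\Lambda^{p-1}Q$ satisfies $[M_0,\Lambda]=1$. If the top term of $M_0$ is $X^ja(\theta)$, then the term of order $j+1$ of $[M_0,\Lambda]$ is $X^{j+1}(a(\theta+1)-a(\theta))$. So $a$ is constant if $j\ge0$, and $a-\theta$ is constant if $j=-1$. Subtracting multiples of powers of $\Lambda$ we reach $M$.
\end{proof}

\begin{definition}
Let $d$ be the greatest common divisor of $p$ and all $k\ge2$ with $t_k\neq0$. The pair is \emph{admissible} if $t_1=0$ or $d=1$.
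\end{definition}

Note that $d$ divides $\gcd(p,q)$. The pair, the polynomial $h$, a finite set of generators of $I$ and the identities that express $PI,QI\subseteq I$ are defined over a finitely generated $\overline{\mathbb Q}$-algebra. We specialize it to $\overline{\mathbb Q}$ in such a way that the nonzero $t_k$ stay nonzero. This preserves $p$, $q$ and admissibility. So \emph{in this section and the next one $K$ is a number field}, with ring of integers $\cO$.

For $\nu\in\mathbb N$ we can \emph{rescale} the pair: apply $X\mapsto X/\nu$, $Y\mapsto\nu Y$, and multiply $P$ and $Q$ by $\nu^p$ and $\nu^{-p}$. In $P$, $\Lambda$ and $M$ this multiplies the term $j$ places below the top one by $\nu^j$. It does not change which $t_k$ vanish.

\begin{lemma}\label{scale}
After rescaling, $h\in\cO[X]$ and $\Lambda,M\in\cE_\cO:=\cO[\theta]((X^{-1}))$.
\end{lemma}

\begin{proof}
Write $P=X^p(1+\sum_{j\ge1}X^{-j}a_j)$ and $\Lambda=X(1+\sum_{j\ge1}X^{-j}\lambda_j)$, and let $\mathcal R:=\cO[p\theta]$. Since $P,Q\in K(X)[Y]$, after rescaling we have $a_j\in p^2\mathcal R$, $h\in\cO[X]$, and $Q$ has bounded denominators. Now $\sum_{i=0}^{p-1}\lambda_j(\theta+i)$ equals $a_j$ minus a sum of products of two or more integer translates of $\lambda_1,\dots,\lambda_{j-1}$. The operator $a\mapsto\frac1p\sum_{i=0}^{p-1}a(\theta+i)$ preserves $\mathcal R$ and is the identity plus an operator that lowers degrees, so it is bijective on $\mathcal R$. By induction $\lambda_j\in p\mathcal R$. Thus $\Lambda^{\pm1}\in\cE_\cO$, and $M$ has bounded denominators by~\eqref{Q}. A second rescaling removes them.
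\end{proof}

The space $\cH$ is free of rank one over $K((\Lambda^{-1}))$, and $M\cdot1$ has degree at most $-2$. So there is a generator $\Omega=1+O(X^{-1})$ with $M\Omega=0$. We identify $f\in K((\zeta^{-1}))$ with $f(\Lambda)\Omega\in\cH$. This preserves degrees, and
\begin{equation}\label{model}
\Lambda=\zeta,\qquad M=\frac d{d\zeta},\qquad P=\zeta^p,\qquad Q=\sum_kt_k\zeta^{k-p}+\frac1p\zeta^{1-p}\frac d{d\zeta}.
\end{equation}
Let $V:=I\cdot K[X]$. It is stable under $P$ and $Q$, and $hK[X]\subseteq V\subseteq K[X]$. Let $c$ be its codimension in $K[X]$. A subscript $\le j$ will select the elements of degree at most $j$. For $j\ge\deg h$ put
$$
W_j:=\{f\in\cH_{\le j}[[t]]:e^{t\zeta}f\in V[[t]]\}.
$$
Since $\cH=\cH_{\le j}+V$, the defining condition can be solved one power of $t$ at a time, and setting $t=0$ gives $W_j/tW_j\cong V_{\le j}$. So $W_j$ is a free $K[[t]]$-module of rank $j+1-c$.

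Let $W$ be the $K((t))$-span of all the $W_j$. It is stable under $\nabla:=\partial_t+\zeta$, which raises the degree in $\zeta$ by exactly one. Counting dimensions, the degrees that occur in $W$ are $c,c+1,\dots$. Hence there is a unique
$$
\chi=\zeta^c\Bigl(1+\sum_{i\ge1}\chi_i(t)\zeta^{-i}\Bigr)\in W,\qquad\chi_i\in K((t)),
$$
and $\chi,\nabla\chi,\nabla^2\chi,\dots$ is a basis of $W$. The \emph{Baker function} is $\psi:=e^{t\zeta}\chi$.

\begin{remark}\label{cramer}
Given any basis of $W_j$, the coordinates of $\chi$ are the unique solution of the linear system that prescribes its coefficients of $\zeta^c,\dots,\zeta^j$.
\end{remark}

Call $f\in K((t))$ \emph{bounded} if $\nu'f(\nu t)\in\cO((t))$ for some $\nu,\nu'\in\mathbb N$. The bounded series form a field.

\begin{proposition}\label{integral}
Every $\chi_i$ is bounded.
\end{proposition}

\begin{proof}
Consider any $S\in tK[X][[t]]$ such that $S':=\partial S/\partial X$ has coefficients in $\cO$. We first study the series $e^S\in K[X][[t]]$, and then we choose $S$.

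Conjugation by $e^S$ fixes $X$ and replaces $\theta$ by $\theta+XS'$. Hence the operators $e^{-S}Te^S$, for $T\in\cE_\cO$, preserve $\cO((X^{-1}))[[t]]$. The map
$$
\Phi\colon\cO((\zeta^{-1}))[[t]]\to\cO((X^{-1}))[[t]],\qquad f\mapsto e^{-S}\bigl(f(\Lambda)e^S\bigr),
$$
is bijective, because its reduction $\Phi_0$ modulo $t$ sends $\zeta^j$ to $X^j$ plus lower terms. So for each $T\in\cE_\cO$ there is a unique $\tilde T\in\cO((\zeta^{-1}))[[t]]$ with $Te^S=\tilde T(\Lambda)e^S$. Write $e^S=E(\Lambda)\Omega$ with $E\in K((\zeta^{-1}))[[t]]$. By~\eqref{model},
$$
E^{-1}\,\partial E/\partial\zeta=\tilde M\in\cO((\zeta^{-1}))[[t]] .
$$

We claim that $S$ can be chosen so that the polynomial part of $\tilde M$, with respect to $\zeta$, is $t$. Modulo $t$ this part is zero. If we add $t^i\delta$ to $S'$, where $i\ge1$ and $\delta\in\cO[X]$, then $\tilde M$ changes modulo $t^{i+1}$ by $t^i\mathcal L(\delta)$, where
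$$
\mathcal L(\delta):=\frac d{d\zeta}\,\Phi_0^{-1}\Bigl(\int\delta\,dX\Bigr).
$$
Here $\mathcal L(\delta)$ has coefficients in $\cO$, because $\tilde M$ has them before and after the change. Also $\mathcal L(X^j)$ is $\zeta^j$ plus lower terms. So the polynomial part of $\mathcal L$ is a bijection $\cO[X]\to\cO[\zeta]$, and the claim follows by induction on $i$.

Fix such an $S$. Since $E=1+O(\zeta^{-1})$ modulo $t$, the series $\tilde M$ has no term in $\zeta^{-1}$. Solving the differential equation for $E$ we get
$$
E=C(t)\,e^{t\zeta}E_-,\qquad E_-=1+\sum_{i\ge1}E_i(t)\zeta^{-i},\qquad i!\,E_i\in\cO[[t]],\qquad C\in1+tK[[t]].
$$

If $T\in I\cap\cE_\cO$, then $\tilde TE=Te^S\in V[[t]]$. Fix $j\ge\deg h$. Every element of $V_{\le j}$ has a nonzero multiple of the form $T\cdot1$ with $T\in I\cap\cE_\cO$, and then $\tilde T$ has degree at most $j$ modulo $t$. For $T_k:=hX^k$, the series $\tilde T_k$ is monic of degree $k+\deg h$ modulo $t$. So, subtracting from $\tilde T$ suitable $\cO$-multiples of the $t^i\tilde T_k$, for $i=1,2,\dots$ in turn, we remove all the terms of degree greater than $j$. We obtain $f\in\cO((\zeta^{-1}))[[t]]$, of degree at most $j$, with $fE\in V[[t]]$ and $f\equiv\tilde T$ modulo $t$. Then $fE_-$ lies in $W_j$, reduces to $T\cdot1$ modulo $t$, and has bounded coefficients. Hence $W_j$ has a basis whose elements have bounded coefficients, and we conclude by Remark~\ref{cramer}.
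\end{proof}

\section{Meromorphic continuation}

Now we assume that the pair is admissible, and we show that the $\chi_i$ are rational functions. Let $\mathcal G$ be the field of Gevrey series $\sum f_j\zeta^{-j}\in\mathbb C((\zeta^{-1}))$ that satisfy $|f_j|\le C^{j+1}\sqrt{j!}$ for some $C$ and all $j\ge0$. We use three classical results.

\begin{itemize}
\item[-] (Maillet--Ramis, \cite{R}) Suppose that a vector with entries in $\mathbb C((\zeta^{-1}))$ solves a linear differential system with rational coefficients, and that each exponential part of the system at $\infty$ is either zero or a polynomial of degree at least $2$. Then its entries lie in $\mathcal G$.
\item[-] (Fredholm, see \cite{Si}) If $\mathsf N(t)$ is an entire family of trace class operators, then $\Theta(t):=\det(1+\mathsf N(t))$ is entire and, if $\Theta\not\equiv0$, so is $\Theta(t)(1+\mathsf N(t))^{-1}$.
\item[-] (Borel--Dwork, \cite{Bo,Dw}) A series in $\cO[[t]]$ that extends to a meromorphic function on $\mathbb C$ under every embedding $K\to\mathbb C$ is rational.
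\end{itemize}

\begin{proposition}\label{mero}
For each embedding $K\subseteq\mathbb C$ there is an entire function $\Theta_1\not\equiv0$ such that every $\Theta_1\chi_i$ is the Taylor series of an entire function.
\end{proposition}

\begin{proof}
We extend scalars to $\mathbb C$. First we show that $V\subseteq\mathcal G$. In each class of degrees modulo $p$ choose an element of $V$ of least degree. This gives a basis of $V$ over $\mathbb C[\zeta^p]$, which we write as a column $\mathbf v$. So $Q\mathbf v=\mathsf C(\zeta^p)\mathbf v$ for a polynomial matrix $\mathsf C$. Put $\phi:=\sum_{k\ge1}\frac pkt_k\zeta^k$. By~\eqref{model}, the vectors
$$
\zeta^{pt_0}e^{\phi(\omega\zeta)}\mathbf v(\omega\zeta),\qquad\omega^p=1,
$$
are formal solutions of $\mathbf y'=p\zeta^{p-1}\mathsf C(\zeta^p)\mathbf y$. They are independent, as the leading terms of the $\mathbf v(\omega\zeta)$ give a Vandermonde determinant. So $\mathbf v$ solves a system with exponential parts $\phi(\omega\zeta)-\phi(\zeta)$. If one of these has degree less than $2$, then $\omega^d=1$, and it vanishes by admissibility. Thus $V\subseteq\mathcal G$.

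Fix $j_0\ge\deg h$ and put $\xi_j:=\zeta^{j_0+1+j}$. Let $\cH_+$ be the span of the $\xi_j$ with $j\ge0$, let $\cH_-:=\cH_{\le j_0}$, and let $\pi_\pm$ be the projections. For $0\le a<p$ choose $u_a\in V\cap(\xi_a+\cH_-)$, and let $\Psi$ be the $\mathbb C((\zeta^{-p}))$-linear automorphism of $\cH$ with $\Psi\xi_a=u_a$. It preserves degrees, $\Psi\cH_+\subseteq V$, and the matrices of $\Psi^{\pm1}$ in the basis $\xi_0,\dots,\xi_{p-1}$ have entries in $\mathcal G$. So the coefficient of $\xi_{j-k}$ in $\Psi^{\pm1}\xi_j$ is at most $C^{k+1}\sqrt{k!}$ in absolute value, for some $C$ independent of $j$ and $k$. Define $\mathsf A:=-\Psi\pi_-\Psi^{-1}\colon\cH_+\to\cH_-$. Then $f+\mathsf Af=\Psi\pi_+\Psi^{-1}f\in V$ for $f\in\cH_+$. Enlarging $C$, and using $(i+j)!\le2^{i+j}i!\,j!$, we get
$$
\mathsf A\xi_j=\sum_{i\ge1}\mathsf A_{ij}\xi_{-i}\qquad\text{with}\qquad|\mathsf A_{ij}|\le C^{i+j}(i!\,j!)^{1/2}.
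$$
Next let $\mathsf T:=e^{t\zeta}\pi_+e^{-t\zeta}$. For $i\ge1$ we have $\mathsf T\xi_{-i}=\sum_{j\ge0}\mathsf T_{ji}\xi_j$, where
$$
\mathsf T_{ji}=t^{i+j}\sum_{k=i}^{i+j}\frac{(-1)^k}{k!\,(i+j-k)!},\qquad|\mathsf T_{ji}|\le\frac{(2|t|)^{i+j}}{i!\,j!}.
$$

Given $v\in V_{\le j_0}$, the equation $(1+\mathsf{AT})f=v$ has a unique solution $f=\sum_{i\ge1}f_i(t)\xi_{-i}\in\cH_-[[t]]$, because $\mathsf T$ vanishes on $\cH_-$ modulo $t$. We have $f-\mathsf Tf=v-(1+\mathsf A)\mathsf Tf\in V[[t]]$, and $e^{-t\zeta}(f-\mathsf Tf)=\pi_-e^{-t\zeta}f$. So $\pi_-e^{-t\zeta}f$ is an element of $W_{j_0}$ that reduces to $v$ modulo $t$.

Consider the Hilbert spaces with orthonormal bases $(j!)^{-3/4}\xi_j$, $j\ge0$, and $(i!)^{3/4}\xi_{-i}$, $i\ge1$. In these bases the entries of $\mathsf A$ and $\mathsf T$ are bounded by $C^{i+j}(i!\,j!)^{-1/4}$ and $(2|t|)^{i+j}(i!\,j!)^{-1/4}$. So both operators are Hilbert--Schmidt, and $\mathsf{AT}$ is an entire family of trace class operators that vanishes at $0$. The vector $v\in\mathcal G$ lies in the second space. With $\Theta:=\det(1+\mathsf{AT})$, the series $\Theta f$ is therefore the Taylor series of an entire vector function. In particular $|\Theta f_i|=O((i!)^{3/4})$, locally uniformly in $t$. The coefficient of $\xi_{-i}$ in $\Theta\,\pi_-e^{-t\zeta}f$ is $\sum_{k\ge0}(-t)^k\Theta f_{i+k}/k!$, so it is entire.

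Thus $W_{j_0}$ has a basis whose elements have entire coefficients after multiplication by $\Theta$. The result follows from Remark~\ref{cramer} and Cramer's rule.
\end{proof}

\begin{corollary}\label{rational}
The $\chi_i$ belong to $K(t)$, and at each point the orders of their poles are bounded independently of $i$.
\end{corollary}

\begin{proof}
Combine Propositions~\ref{integral} and~\ref{mero} with the theorem of Borel and Dwork.
\end{proof}

\section{Descent}

We now show that the variable $t$ carries a new pair.

\begin{theorem}\label{descent}
Suppose that there is an admissible monic pair of orders $(p,q)$, where neither of $p,q$ divides the other. Then there is a pair $(P',Q')$ with $\deg P'=p$ and $\deg Q'=q$.
\end{theorem}

\begin{proof}
We work over a number field, as in Section~3. The operators~\eqref{model} act in the variable $\zeta$ and preserve $V$, so they preserve $e^{t\zeta}W$. Hence there are unique differential operators $P_1,Q_1$ in $t$ with $P\psi=P_1\psi$ and $Q\psi=Q_1\psi$. Their coefficients are found by cancelling powers of $\zeta$ one at a time, so they lie in $K(t)$, and
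$$
P_1=\partial_t^p+(\text{terms of order}\le p-2),\qquad Q_1=t_{p+q}\partial_t^q+(\text{terms of order}<q).
$$
Since $P$ and $Q$ commute with operators in $t$, we have $[P_1,Q_1]=1$.

The equation $P_1\psi=\zeta^p\psi$ expresses $p\chi_i'$ as a polynomial in the coefficients of $P_1$ and in $\chi_1,\dots,\chi_{i-1}$ and their derivatives. So all the poles of all the $\chi_i$ are poles of $P_1$. By Corollary~\ref{rational} the $\chi_i$ have a common denominator $h_1\in K[t]$. Put
$$
J:=\{T\in K(t)[\partial_t]:\text{all the coefficients of }e^{-t\zeta}T\psi\text{ lie in }K[t]\}.
$$
This is a left $K[t][\partial_t]$-module that contains $h_1$. It is stable under right multiplication by $P_1$ and $Q_1$, because $TP_1\psi=PT\psi$ and $TQ_1\psi=QT\psi$.

We claim that $Jh_2\subseteq K[t][\partial_t]$ for some power $h_2$ of $h_1$. Let $\beta\in\overline K$ and $\bar t:=t-\beta$. Write $\chi=\sum\chi_{ik}\zeta^{c-i}\bar t^{\,k}$, where $i\ge0$ and $k$ is bounded below, and let $k_0$ be the least value of $i+k$ with $\chi_{ik}\neq0$. The coefficient of $\zeta^{c+j-k_0}$ in $e^{\bar t\zeta}\chi$ is a Laurent series $f_j$ in $\bar t$, of order at least $j$. Its coefficient of $\bar t^{\,j}$ is $\sum_{i+k=k_0}\chi_{ik}/(j-k)!$, which is nonzero for all $j$ greater than or equal to some $j_1\ge0$. If $h_1(\beta)\neq0$ we can take $j_1=0$. Each $T\in J$ sends every $f_j$ into $\overline K[[\bar t\,]]$, and the $f_j$ with $j\ge j_1$ form a topological basis of $\bar t^{\,j_1}\overline K[[\bar t\,]]$. So the operator $T\bar t^{\,j_1}$ preserves $\overline K[[\bar t\,]]$, and its coefficients are regular at $\beta$. This proves the claim.

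The anti-isomorphism $t\mapsto X$, $\partial_t\mapsto-Y$ sends $Jh_2$ to a nonzero right ideal of $A_1$. It sends $h_2^{-1}P_1h_2$ and $h_2^{-1}Q_1h_2$ to a pair $(P',Q')$. We extend scalars back to the algebraically closed field. The leading forms of $P'$ and $Q'$ are those of $P_1$ and $Q_1$ with $y$ replaced by $-y$. For $\sigma/\rho$ large they are proportional to $y^p$ and $y^q$, so $\deg P':\deg Q'=p:q$ by Lemma~\ref{quadrant}.

Finally, if $\deg P'\neq p$, then $P'$ has an edge $w$ with $\sigma>\rho>0$ and $\en_wP'=(0,p)$. As $p/\kappa_{P'}=1+\rho/\sigma$ is not an integer, Theorem~\ref{F}(3) shows that $f_{P'}\doteq(z-\lambda)^p$ with $\lambda\ne0$. This is impossible, since $P_1$ has no term of order $p-1$.
\end{proof}

\section{Standard minimal pairs}

In this section we put a smallest counterexample in standard position, following~\cite[Section~6]{GGV1}, and then we apply the descent theorem to it in two ways.

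A pair is \emph{exceptional} if neither of $\deg P$, $\deg Q$ divides the other. Let $B_0$ be the infimum of $\gcd(\deg P,\deg Q)$ over the exceptional pairs. An exceptional pair that attains it is called \emph{minimal}.

\begin{lemma}\label{B0}
We have $B'\ge B_0$.
\end{lemma}

\begin{proof}
Suppose that $P,Q$ do not generate $D(I)$. By Lemma~\ref{ideal}, the nonconstant elements of $D(I)$ have positive degree. If $\deg P=\deg Q=1$, then $\ell_{1,1}P$ and $\ell_{1,1}Q$ generate $K[x,y]$, and induction on the degree shows that $P,Q$ generate $D(I)$. So $\deg P+\deg Q>2$, and the leading forms commute. If $\deg Q=k\deg P$, we can lower the degree of $Q$ by subtracting a multiple of $P^k$, and symmetrically. This preserves $K\langle P,Q\rangle$ and does not increase the greatest common divisor. After finitely many steps the pair is exceptional.
\end{proof}

Assume from now on that $B_0<\infty$.

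\begin{proposition}\label{standard}
There are a minimal pair of degrees $mB_0$ and $nB_0$, a point $A_0=(u,v)$ and a direction $w=(\rho,-\tau)$ with $\rho>\tau\ge1$, such that
\begin{enumerate}
\item $1\le u<v$, $u+v=B_0$, $\en_{1,0}P=mA_0$ and $\en_{1,0}Q=nA_0$;
\item for each $w'$ with $w\le w'\le(1,0)$, the forms $\ell_{w'}P$ and $\ell_{w'}Q$ are proportional to the $m$-th and $n$-th powers of one polynomial;
\item for $w'=w$, this polynomial $R$ has $C_0:=\en_wR$ above the diagonal and $C_1:=\st_wR$ equal to $(s+\epsilon,s)$, with $\epsilon\ge1$;
\item for $(1,-1)<w'<w$, the forms $\ell_{w'}P$ and $\ell_{w'}Q$ are monomials with exponents $mC_1$ and $nC_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a minimal pair, $\ell_{1,1}P\doteq R_0^m$ and $\ell_{1,1}Q\doteq R_0^n$ with $m,n>1$ coprime. After a linear automorphism $x\nmid R_0$. By Theorem~\ref{F}, $R_0$ has at most two distinct linear factors, and none has multiplicity $B_0/2$. After another linear automorphism $R_0=x^uy^v$ with $0\le u<v$. This gives a corner with $l=1$. Such corners have $e\le b$ by Lemma~\ref{ideal}, so Lemma~\ref{next} applies to them.

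Suppose that the next edge has $\rho>\sigma>0$. Then $G=\rho>1$ and $(u,v)=\kappa(1-\sigma g,1+\rho g)$. This forces $\sigma=g=1$ and $u=0$, and Theorem~\ref{F}(2) gives $R\doteq y^s(y^\rho-\mu x)^N$ with $\mu\neq0$. The automorphism $X\mapsto X+\mu^{-1}Y^\rho$ changes $R$ into a multiple of $y^sx^N$. Every exponent $(i,j)$ of the new $\ell_{1,1}P$ satisfies $i+j\le\rho i+j\le mB_0$, and $(0,mB_0)$ does not occur. So $\deg P$ has decreased, while the ratio of the degrees is still $m:n$ by Lemma~\ref{quadrant}. This contradicts minimality.

Hence the next edge is at most $(1,0)$. Since $A_0$ has positive degree in that direction, (1) holds. If $(1,0)$ is an edge, we cut it at a major root by a translation of $Y$. In any case $(1,0)$ now gives a corner. We apply Lemma~\ref{next} repeatedly. The point $\st R$ is never on the diagonal, as $s\neq\kappa$, so we reach an edge $w$ that satisfies (2) and (3).

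If $w'<w$ were the next edge of $P$, then $f_P$ would have two distinct roots, because the first entry of $w'$ is at least $2$. So $\deg f_P\ge\kappa_P$ by Theorem~\ref{F}(3), which is impossible as $mC_1$ is below the diagonal. The same applies to $Q$, and (4) follows.
\end{proof}

Fix such a \emph{standard} pair. For the edge $w$ we have $G=\rho$ and $\Delta=\rho-\tau$, and by~\eqref{be},
\begin{equation}\label{data}
\en_wF=(1+\tau g,1+\rho g),\qquad C_0=\kappa\en_wF,\qquad\kappa=s+\frac{\rho\epsilon}\Delta,\qquad N=\kappa g+\frac\epsilon\Delta .
\end{equation}

\begin{proposition}\label{axis}
If $s=0$, then $\epsilon\ge2$ and $R$ is the $\epsilon$-th power of a polynomial.
\end{proposition}

\begin{proof}
After multiplying $P$ and $Q$ by constants, the pair is monic of orders $(p,q)=(m\epsilon,n\epsilon)$. Since $\epsilon<B_0$, Theorem~\ref{descent} shows that it is not admissible. So $t_1\neq0$ and $d>1$, and $\epsilon\ge2$ because $d\mid\epsilon$.

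Let $\cE_w\subseteq\cE$ be the ring of sums $\sum c_{ij}X^iY^j$, with $j\ge0$, whose $w$-degree is bounded above. Their homogeneous components have the form $x^\alpha f(z)$ with $f\in K[[z]]$. Let $\cE_w'$ be the subring where all these $f$ are rational functions. Normalize $R=x^\epsilon r(z)$ by $r(0)=1$. Solving for one homogeneous component at a time, we find a $p$-th root of $P$ in $\cE_w$ with leading form $\lambda:=x\,r^{1/\epsilon}$. By uniqueness it is $\Lambda$. Let $\delta$ be the least positive integer such that $\lambda^\delta$ is rational. Then $\delta\mid p$, and the same procedure shows that $\Lambda^{\pm\delta}\in\cE'_w$.

The element $Q_0:=Q-\sum_{k\ge1}t_k\Lambda^{k-p}$ has order at most $-p$ and satisfies $[Q_0,P]=1$. We claim that $v_w(Q_0)<v_w(\Lambda^{1-p})$. Otherwise $v_w(Q_0)+v_w(P)\ge\rho>\rho-\tau$, so $\ell_wQ_0$ commutes with $\lambda$. By~\eqref{poisson} it is proportional to $\lambda^\alpha$ with $\alpha\ge1-p$. So it contains the monomial $x^\alpha$, whose order is too large.

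Suppose that $\delta>1$. Since $t_1\neq0$, there is a greatest $k\ge1$ with $t_k\neq0$ and $\delta\nmid k$. Then $Q-\sum_{k'>k}t_{k'}\Lambda^{k'-p}$ lies in $\cE_w'$ and has leading form $t_k\lambda^{k-p}$, which is not rational. Hence $\delta=1$, and $\lambda$ is a polynomial.
\end{proof}

\begin{proposition}\label{top}
If $C_0=A_0$, then $\gcd(u,1+\tau g)>1$.
\end{proposition}

\begin{proof}
Put $p:=mu$ and $k_1:=1+\tau g\ge2$. The direction $(1,0)$ is not an edge, so we may assume that $\ell_{1,0}P=x^py^{mv}$. The automorphism $\varphi\colon Y\mapsto Y+1$ turns $(P,Q)$ into a monic pair of orders $(mu,nu)$, to which $\Lambda$, $t_k$ and $d$ will refer. Since $u<B_0$, Theorem~\ref{descent} gives $d>1$. As $d\mid u$, it suffices to prove that $d\mid k_1$.

Let $\mathcal S$ be the ring of series in $K[Y^{\pm1/u}]((X^{-1}))$ whose $w$-degree is bounded above. Solving for one power of $X$ at a time, we find $\Lambda_0=XY^{v/u}+\cdots$ with $\Lambda_0^p=P$. Since $v_w(x^py^{mv})=v_w(P)$, we have $\Lambda_0^{\pm1}\in\mathcal S$. The form $\lambda:=\ell_w\Lambda_0$ has degree $v_w(R)/u=(\rho-\tau)/k_1$. The map $\varphi$ extends to an embedding $\mathcal S\to\cE$, with $Y^{1/u}\mapsto(1+Y)^{1/u}$, and $\varphi(\Lambda_0)=\Lambda$. Put
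$$
Q_0:=Q-\sum_{k\ge2}t_k\Lambda_0^{k-p},\qquad F_0:=\ell_w(Q_0P).
$$
Then $[Q_0,P]=1$, and $\varphi(Q_0)$ has order at most $1-p$.

If $j:=v_{1,0}(Q_0)>1-p$, then $\ell_{1,0}Q_0$ commutes with $\ell_{1,0}P$, so it is proportional to $(xy^{v/u})^j$, and $\varphi(Q_0)$ has order $j$. This is impossible, and so $F_0$ has degree at most $1$ in $x$.

Looking at the top power of $x$, we see that a nonzero $w$-homogeneous series that commutes with $\lambda$ is proportional to $\lambda^j$, where $j$ is its degree in $x$. If $\ell_wQ_0$ commuted with $\ell_wP$, then $v_w(F_0)>\rho-\tau$ and $F_0\doteq\lambda^j$ with $j>k_1$, which is false. Hence $\{F_0,\ell_wP\}=\ell_wP$. In particular $\lambda$ and $F_0$ are algebraically independent. Moreover $F-F_0$ is homogeneous, commutes with $\lambda$ and has degree $k_1$ in $x$. So $F-F_0\doteq\lambda^{k_1}$.

Both $P$ and $Q-Q_0$ are Laurent polynomials in $\Lambda_0^d$, and $[Q_0,\Lambda_0^d]=\frac dp\Lambda_0^{d-p}$. So every element of $K\langle P,Q\rangle$ is a finite linear combination of the products $\Lambda_0^{di}Q_0^j$. The leading forms of these products are linearly independent and lie in $K(\lambda^d,F_0)$. By Theorem~\ref{F}(1), $F\in K(\lambda^d,F_0)$. Thus $\lambda^{k_1}\in K(\lambda^d,F_0)$, and $d\mid k_1$.
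\end{proof}

The third restriction is known for Jacobian pairs when $s\ge1$ (see~\cite{GGV3}, where the residue argument below also appears). We transfer it by reduction modulo primes.

\begin{proposition}\label{eps}
We have $\epsilon\ge2$.
\end{proposition}

\begin{proof}
By Proposition~\ref{axis} we may suppose that $\epsilon=1$ and $s\ge1$. Specialize to a number field, preserving the degrees and Proposition~\ref{standard}(4), and reduce modulo a prime of large residue characteristic $\wp$. The skew field of fractions now has dimension $\wp^2$ over its center. The products $P^iQ^j$ with $0\le i,j<\wp$ are independent over the center, so $P^\wp$ and $Q^\wp$ are central. They preserve the reduction of $I$, which is a finitely generated module over the polynomial ring in $x:=X^\wp$ and $y:=Y^\wp$. So they are polynomials $\mathbf P,\mathbf Q$ in $x,y$. The congruences $[Q^\wp,P^\wp]\equiv\wp!\equiv[Y^\wp,X^\wp]$ modulo $\wp^2$ give $\{\mathbf Q,\mathbf P\}=1$, as in~\cite{T,BK}. The leading forms of $\mathbf P$ and $\mathbf Q$ are those of $P$ and $Q$ with their coefficients raised to the power $\wp$. Their degrees are thus independent of $\wp$. By the Nullstellensatz there are $\mathbf P,\mathbf Q\in K[x,y]$ with
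$$
\{\mathbf Q,\mathbf P\}=1,\qquad\en_{1,-1}\mathbf P=m(s+1,s),\qquad\en_{1,-1}\mathbf Q=n(s+1,s).
$$

Their $(1,-1)$-leading forms commute, so they are proportional to powers of some $x\,r_1(xy)$ with $\deg r_1=s$. Let $\beta$ be a root of $r_1$, of multiplicity $j$, and substitute $y+\beta/x$ for $y$. The starting points become $m(j+1,j)$ and $n(j+1,j)$. Suppose that one of the two new elements of $L^{(1)}$ contains a monomial $x^i$ with $i>0$. Then there is a next edge $(\rho',\sigma')$ of one of them, now with $\rho'>0>\rho'+\sigma'$, and both elements have positive degree for it. So their leading forms commute and are proportional to powers of some $R'\in L^{(1)}$ of positive degree, with end point $(j+1,j)$. Its starting point $(a,b)$ has $a-b<1$. Therefore its degree is $\rho'(a-b)+(\rho'+\sigma')b\le0$, a contradiction.

Hence $\mathbf P(x,\beta/x)$ and $\mathbf Q(x,\beta/x)$ lie in $K[x^{-1}]$. The form $y\,dx-\mathbf Q\,d\mathbf P$ is exact. Taking its residue at infinity on the curve $y=\beta/x$ we get $\beta=0$. But then $\mathbf P(x,0)$ and $\mathbf Q(x,0)$ are constant, which contradicts $\{\mathbf Q,\mathbf P\}=1$.
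\end{proof}

\section{Computing lower bounds}

It remains to compare~\eqref{data} with the restrictions found above.

\begin{theorem}\label{main}
Let $K$ be any field of characteristic zero, let $I$ be a nonzero right ideal of $A_1$, and let $P,Q\in D(I)$ satisfy $[Q,P]=1$. If $\gcd(\deg P,\deg Q)<40$, then $P$ and $Q$ generate $D(I)$. In other words, $B\ge B'\ge40$.
\end{theorem}

\begin{proof}
We may take $K$ algebraically closed. By Lemma~\ref{B0} it suffices to exclude a standard pair with $B_0\le39$. For such a pair,
\begin{equation}\label{size}
v_{1,1}(C_0)=\kappa\bigl(2+(\rho+\tau)g\bigr)\le39,\qquad\kappa=s+\epsilon+\frac{\tau\epsilon}\Delta,\qquad\epsilon\ge2 .
\end{equation}

\emph{Step 1: $\Delta\ge2$ and $g\ge2$.} By~\eqref{data}, $N\le\kappa(g+1/\rho)$. If $\rho\ge3$, then $4N<39$. If $\rho=2$, then $\kappa=s+2\epsilon\ge4$, so either $g=1$ and $\kappa\le7$, or $g=2$ and $\kappa=4$. In all cases $N\le10$. Since $s<\kappa$, a major root of $r$ is nonzero, and its multiplicity satisfies $\gamma\le N$. By~\eqref{types} and Proposition~\ref{small}, $\Delta(\gamma-\kappa)>\gamma$. So $\Delta\ge2$. If $g=1$, then $\rho\gamma\le(\rho+1)\kappa$, which gives $\Delta(\gamma-\kappa)\le\Delta\gamma/(\rho+1)<\gamma$. So $g\ge2$.

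\emph{Step 2: $C_1=(2,0)$.} Otherwise $s+\epsilon\ge3$, so $\kappa\ge3+2/\Delta$ and $(\rho+\tau)g\le10$. By Step~1, $g=2$ and $(\rho,\tau)$ is $(3,1)$ or $(4,1)$. Then $v_{1,1}(C_0)$ is at least $40$ or $44$, respectively, against~\eqref{size}.

\emph{Step 3: $C_0=(8,24)$.} By Proposition~\ref{axis}, $R$ is a square, so $N$ is even. Hence $k:=N/2-g=(1+\tau g)/\Delta$ is a positive integer, and $C_0=2\rho\,(k,k+g)$. Thus $\rho(2k+g)\le19$, and $\rho$ is $3$ or $4$, with $\tau=1$ by Step~1. If $\rho=3$, then $g=2k-1\ge3$ and $\rho(2k+g)\ge21$. So $\rho=4$, $k=1$ and $g=2$. This gives $C_0=(8,24)$ and $1+\tau g=3$.

\emph{Step 4: $C_0=A_0$.} Otherwise there is an edge $w'$, with $(4,-1)<w'\le(1,0)$, from $C_0$ to a point $C_0+(i,j)$, where $j>4i\ge0$ and $i+j\le7$. For this edge $f_P$ has the root $0$ and a nonzero root. By Theorem~\ref{F}(3), $(8+i,24+j)/\kappa'$ is a lattice point, where $\kappa':=v_{w'}(C_0)/v_{w'}(1,1)$. The possibilities are the following, and none of them gives a lattice point.
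\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
$(i,j)$ & $w'$ & $\kappa'$ & $(8+i,24+j)/\kappa'$\\\hline
$(0,j)$, $1\le j\le7$ & $(1,0)$ & $8$ & $(1,\,3+j/8)$\\\hline
$(1,5)$ & $(5,-1)$ & $4$ & $(9/4,\,29/4)$\\\hline
$(1,6)$ & $(6,-1)$ & $24/5$ & $(15/8,\,25/4)$\\\hline
\end{tabular}
\end{center}

So $u=8$ and $1+\tau g=3$ are coprime, which contradicts Proposition~\ref{top}.
\end{proof}

\begin{remark}
These arguments stop at $40$. The data $A_0=C_0=(12,28)$, $C_1=(3,1)$, $w=(3,-1)$ and $R=x^3y(xy^3-1)^9$ satisfy all the restrictions proved above, and we do not exclude them.
\end{remark}

\end{document}
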